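# Uniqueness of minimal mass blow-up for the double power nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Coz, Martel and Raphaël constructed minimal mass blow-up solutions of the mass-critical NLS with a focusing subcritical perturbation, and raised the question of their uniqueness. We prove, in every dimension and for every subcritical power, that up to symmetries these are the only minimal mass $H^1$ blow-up solutions whose mass does not escape to spatial infinity. The last condition is automatic for radial solutions, and for all solutions when $p\le 1+2/d$. We assume no blow-up rate, finite variance or extra regularity.

## 1. Introduction

Let $d\ge1$ and $1<p<1+4/d$. We consider $H^1(\mathbb R^d)$ solutions of
$$iu_t+\Delta u+f(u)+g(u)=0,\qquad f(u)=|u|^{4/d}u,\quad g(u)=|u|^{p-1}u. \tag{1.1}$$
Write $\|\cdot\|$ for the $L^2$ norm, and set
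$$q=2+\tfrac4d,\qquad \nu=\tfrac{d(p-1)}2\in(0,2),\qquad \alpha=2-\nu,\qquad \sigma=\tfrac2{2+\nu}\in(\tfrac12,1).$$
The flow conserves $\|u\|$, the momentum $\Pi(u)=\operatorname{Im}\int\bar u\nabla u$, and the energy $E=E_c-G$, where
$$E_c(u)=\tfrac12\|\nabla u\|^2-\tfrac1q\int|u|^q,\qquad G(u)=\tfrac1{p+1}\int|u|^{p+1}.$$
Let $Q$ be the positive radial ground state of $\Delta Q-Q+f(Q)=0$. Solutions with $\|u\|<\|Q\|$ are global. The best previous result at the threshold is the following.

**Theorem A** (Le Coz–Martel–Raphaël [LMR] for $d\le3$; Matsui [Ma] for all $d$). *For every $E\in\mathbb R$ there is a radial $H^1$ solution $S_E$ of (1.1), with $\|S_E\|=\|Q\|$ and energy $E$, that blows up as $t\uparrow0$ with $\|\nabla S_E(t)\|\sim C(d,p)|t|^{-\sigma}$.*

The uniqueness question is raised in Comment 2 after Theorem 1 of [LMR]. Minimal blow-up solutions were classified by Merle [Me] when $g=0$, and by Raphaël and Szeftel [RS] for an inhomogeneous cubic equation in dimension two. In both cases the rate is the pseudo-conformal one, $|t|^{-1}$. For (1.1), to my knowledge, uniqueness was not known for any $(d,p)$, even among radial solutions with the rate $|t|^{-\sigma}$.

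Fix one solution $S_E$ for each $E$.

**Theorem 1.** *Let $d\ge1$ and $1<p<1+4/d$. Let $u$ be an $H^1$ solution of (1.1) with $\|u\|=\|Q\|$ that blows up as $t\uparrow T<\infty$. Assume at least one of the following:*

* *(a) $p\le 1+2/d$;*
* *(b) $u$ is even in $x$, for instance radial;*
* *(c) $\int^T\|\nabla u(t)\|^{\nu-1}dt<\infty$, for instance $\|\nabla u(t)\|\lesssim (T-t)^{-1}$;*
* *(d) no mass escapes to infinity: $\lim_{r\to\infty}\limsup_{t\uparrow T}\int_{|x|>r}|u(t)|^2=0$.*

*Put $\xi=\Pi(u)/\|Q\|^2$ and $E=E(u)-\frac12|\xi|^2\|Q\|^2$. Then there are $x_*\in\mathbb R^d$ and $\gamma_*\in\mathbb R$ such that*
$$u(T+t,x_*+x)=e^{i\gamma_*}e^{i\xi\cdot x-i|\xi|^2t}\,S_E(t,x-2\xi t). \tag{1.2}$$
*In particular, $S_E$ is unique up to a phase, and $\|\nabla u(t)\|\sim C(d,p)(T-t)^{-\sigma}$.*

Conversely, the solutions (1.2) satisfy (c) and (d). The classification is therefore complete in the radial setting of [LMR], for all $d$ and $p$. It is also complete in all of $H^1$ when $p\le1+2/d$, which includes the one-dimensional cubic–quintic equation. For $p>1+2/d$, I do not exclude non-even solutions whose concentration point is unbounded as $t\uparrow T$.

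**Method.** Theorem A is used only to supply the solutions $S_E$. The proof has four steps.

1. An incoming/outgoing estimate on half-spaces bounds $u$ in $H^1$ away from the singularity (§3). Related linear ideas appear in [IK, KLVZ].
2. Banica's inequality [Ba] gives finite variance, as in [Ba, HK]. It also makes a fractional power of the variance almost convex, which forces the exponent $\sigma$ (§4).
3. After the pseudo-conformal change of variables, used for constructions in [BW, BCD], the bubble expands. The energy–Morawetz functional of [RS] is then almost monotone. It follows that $u$ agrees with the profile of [LMR] to all orders (§5–§8).
4. Two solutions that agree to all orders coincide (§9). The nonlinearity need not be $C^2$, so we estimate their difference in $L^2$, using symplectic duality.

## 2. Preliminaries

We write $(h,k)=\operatorname{Re}\int h\bar k$, $z\cdot z'=\operatorname{Re}z\bar z'$ for complex numbers, and $\Lambda=\frac d2+y\cdot\nabla$. The notation $A\sim B$ means $A/B\to1$, and $A\approx B$ means $A\lesssim B\lesssim A$. All estimates concern times close to blow-up. Constants may depend on the solution and on the integer $K$ of §5.

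We write $h=O_{\mathcal Y}(A)$ if $|\partial^jh|\le C_jA\langle y\rangle^{C_j}Q$ for every multi-index $j$. The space $\mathcal Y$ consists of the fixed functions that are $O_{\mathcal Y}(1)$; it contains $Q$. Let
$$L_+=-\Delta+1-(1+\tfrac4d)Q^{4/d},\qquad L_-=-\Delta+1-Q^{4/d},\qquad Lh=L_+\operatorname{Re}h+iL_-\operatorname{Im}h.$$

We use the following standard facts [Kw, W2, RS, LMR, Ma]. For real radial $h\in\mathcal Y$, the equation $L_+k=h$ has a real radial solution in $\mathcal Y$. So does $L_-k=h$ if $(h,Q)=0$. With $\rho=L_+^{-1}(|y|^2Q)$ we have $(\rho,Q)=\frac12\|yQ\|^2$ and
$$L_-Q=0,\quad L_+\Lambda Q=-2Q,\quad L_-(|y|^2Q)=-4\Lambda Q,\quad L_+\nabla Q=0,\quad L_-(yQ)=-2\nabla Q. \tag{2.1}$$
For some $c_0>0$,
$$(Lh,h)\ge c_0\|h\|_{H^1}^2-C\big[(h,Q)^2+(h,|y|^2Q)^2+|(h,yQ)|^2+(h,i\rho)^2\big]. \tag{2.2}$$

If $\|w\|=\|Q\|$, then $E_c(w)\ge0$ by [W1]. Applying this to $e^{ir\phi}w$ for all real $r$ gives Banica's inequality
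$$\Big|\operatorname{Im}\int\bar w\,\nabla\phi\cdot\nabla w\Big|\le\sqrt{2E_c(w)}\,\|w\nabla\phi\|. \tag{2.3}$$

**Lemma 2.** *Let $\|w\|=\|Q\|$ and $\ell=\|\nabla Q\|/\|\nabla w\|$. If $\ell^2E_c(w)$ is small, then for some $\gamma$ and $X$,*
$$\|e^{-i\gamma}\ell^{d/2}w(X+\ell\,\cdot)-Q\|_{H^1}^2\lesssim\ell^2E_c(w).$$

*Proof.* By concentration compactness [W3], the left side can be made small. Adjust the scale, center and phase so that the remainder $h$ is orthogonal to $|y|^2Q$, $yQ$ and $i\rho$. The mass constraint gives $2(h,Q)=-\|h\|^2$ and $E_c(Q+h)=\frac12(Lh,h)+o(\|h\|_{H^1}^2)$. By (2.2), $\|h\|_{H^1}^2\lesssim\ell^2E_c(w)$. The adjusted scale is $\ell\|\nabla(Q+h)\|/\|\nabla Q\|$, so returning to the scale $\ell$ costs $O(\|h\|_{H^1})$. ∎

Let $u$ be as in Theorem 1, with $T=0$. Put $\lambda_0=\|\nabla Q\|/\|\nabla u\|$, which tends to $0$. By Gagliardo–Nirenberg, $E_c(u)=E(u)+G(u)\lesssim\lambda_0^{-\nu}$. Lemma 2 gives
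$$u=\frac{e^{i\gamma_0}}{\lambda_0^{d/2}}(Q+\varepsilon_0)\Big(\frac{x-x_0(t)}{\lambda_0}\Big),\qquad \|\varepsilon_0\|_{H^1}^2\lesssim\lambda_0^\alpha,\qquad E_c(u)\sim G(Q)\lambda_0^{-\nu}. \tag{2.4}$$
Thus (d) holds if and only if $x_0(t)$ stays bounded.

**Reduction to (d).** Under (b), the whole mass concentrates both at $x_0(t)$ and at $-x_0(t)$, so $x_0(t)\to0$. Condition (a) says $\nu\le1$, so it implies (c).

Assume (c). Let $\phi_r=\phi(\cdot/r)$ with $r\ge1$, where $\phi$ is a smooth cutoff vanishing for $|x|\le1$ and equal to $1$ for $|x|\ge2$. Then
$$\frac d{dt}\int\phi_r|u|^2=2\nabla\phi_r(x_0)\cdot\Pi(u)+2\int\big(\nabla\phi_r(x)-\nabla\phi_r(x_0)\big)\cdot\operatorname{Im}(\bar u\nabla u).$$
The difference of gradients is $O(r^{-1}\min(|x-x_0|,1))$. Since $Q$ is real, (2.4) bounds the right side by
$$Cr^{-1}\big(1+\|\varepsilon_0\|_{H^1}+\lambda_0^{-1}\|\varepsilon_0\|_{H^1}^2\big)\lesssim r^{-1}(1+\lambda_0^{1-\nu}).$$
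This is integrable by (c), and (d) follows.

From now on we assume (d). A Galilean transformation preserves (d), so we also assume $\Pi(u)=0$ and write $E=E(u)$. For some $r_0>0$,
$$\|u(t)\|_{L^2(|x|>r_0)}\to0\quad\text{as }t\uparrow0. \tag{2.5}$$

## 3. Regularity away from the singularity

Let $\Omega_a=\{x_1>a\}$. On $I\times\Omega_a$ we use the spaces
$$\mathcal S(I,a)=L^\infty_tL^2_x\cap L^q_{t,x},\qquad \mathcal S^*(I,a)=L^1_tL^2_x+L^{q'}_{t,x}.$$

**Lemma 3.** *Let $I=[t_1,t_2]$ with $|I|\le1$, and let $0<\delta\le1$. Suppose that $z\in C(I;L^2)$ solves $iz_t+\Delta z=F$, and that $z=Z_0+\partial_1Z_1$ with $\|Z_0\|_{L^\infty L^2}+\|Z_1\|_{L^\infty L^2}\le B$. Then*
$$\|z\|_{\mathcal S(I,a+\delta)}\le C_d\Big(\|z(t_1)\|_{L^2(\Omega_a)}+\|z(t_2)\|_{L^2(\Omega_a)}+\|F\|_{\mathcal S^*(I,a)}+\delta^{-7}|I|B\Big).$$

*Proof.* Take a cutoff $\chi(x_1)$ vanishing for $x_1\le a$ and equal to $1$ for $x_1\ge a+\delta/2$. Then
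$$(i\partial_t+\Delta)(\chi z)=\chi F+\sum_{j=0}^2\partial_1^jh_j,$$
where each $h_j$ is supported in $a\le x_1\le a+\delta/2$ and $\|h_j(t)\|\lesssim\delta^{-3}B$.

Write $1=\pi_-(\xi_1)+\pi_+(\xi_1)$, with $\pi_\pm$ smooth and vanishing for $\pm\xi_1\le-1$. These Fourier multipliers are bounded on $L^2$ and $L^{q'}$. Use Duhamel's formula from $t_1$ for $\pi_-(\chi z)$, and from $t_2$ for $\pi_+(\chi z)$. The Strichartz estimates [Ca] control the contributions of the data and of $\chi F$.

It remains to estimate the contributions of the $h_j$ on $\Omega_{a+\delta}$. We treat $\pi_-$; the other case is symmetric. The relevant kernel in $x_1$ is
$$k_t(r)=\int e^{ir\xi-it\xi^2}\xi^j\pi_-(\xi)\,d\xi,\qquad 0\le t\le1,\quad r\ge\delta/2.$$
The part with $|\xi|\lesssim1$ is uniformly Schwartz in $r$. For $\xi\le-1$, the derivative of the phase is $r+2t|\xi|$, and
$$|\partial_\xi^n(r+2t|\xi|)^{-1}|\lesssim r^{-1}|\xi|^{-n}.$$
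Four integrations by parts give $|k_t(r)|\lesssim r^{-4}$.

The free flow in the other $d-1$ variables is unitary on $L^2$. By Strichartz and Hölder in time, it also maps $L^2(\mathbb R^{d-1})$ to $L^q([0,1]\times\mathbb R^{d-1})$. Finally, $r^{-4}1_{r\ge\delta/2}$ has norm $O(\delta^{-4})$ in $L^1\cap L^\infty$. Minkowski's inequality, and Young's inequality in $x_1$, now bound the contribution of $h_j$ by $C\delta^{-4}\|h_j\|_{L^1L^2}$. ∎

We also use an elementary iteration. Suppose that $\Phi\ge0$ is bounded on $[r,r+1]$ and
$$\Phi(a+\delta)\le2^{-8}\Phi(a)+B\delta^{-7}\qquad(r\le a<a+\delta\le r+1). \tag{3.1}$$
Iterating along the points $r+2^{-j}$ gives $\Phi(r+1)\le2^8B$.

**Proposition 4.** *For some $r_1$, the norm $\|u(t)\|_{H^1(|x|>r_1)}$ stays bounded as $t\uparrow0$.*

*Proof. Step 1: a space-time bound.* Fix a small $\eta>0$. By (2.5), choose $t_1\in(-1,0)$ with $\|u(t)\|_{L^2(\Omega_{r_0})}\le\eta^{q-1}$ on $[t_1,0)$. For $t_2\in(t_1,0)$, let
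$$\Phi(a)=\int_{t_1}^{t_2}\int_{\Omega_a}|u|^q.$$
This is a bounded function of $a$. Given $a\ge r_0$ and $\delta\le1$, divide $[t_1,t_2]$ into at most $1+\eta^{-q}\Phi(a)+\eta^{1-q}\delta^{-7}$ intervals $I$ such that
$$\|u\|_{L^q(I\times\Omega_a)}\le\eta,\qquad |I|\le\eta^{q-1}\delta^7.$$
Since $|f(u)+g(u)|\le2|u|^{q-1}+|u|$, Lemma 3 gives $\|u\|_{L^q(I\times\Omega_{a+\delta})}\le C\eta^{q-1}$, with $C=C(d)$. Summing the $q$-th powers,
$$\Phi(a+\delta)\le C^q\eta^{q(q-2)}\Phi(a)+C_\eta\delta^{-7}.$$
For small $\eta$ this is (3.1), uniformly in $t_2$. Hence $u\in L^q([t_1,0)\times\Omega_{r_0+1})$.

*Step 2: difference quotients.* For $h>0$, let $u^h=u(\cdot+he_1)$ and $z=(u^h-u)/h$. Then $z=\partial_1Z_1$, where $Z_1$ is an average of translates of $u$, so $\|Z_1\|\le\|Q\|$. Also
$$|iz_t+\Delta z|\lesssim(1+|u|^{4/d}+|u^h|^{4/d})|z|.$$
For fixed $h$, Step 1 shows that $\Phi(a)=\|z\|_{\mathcal S([t_1,0),a)}$ is bounded for $a\ge r_0+1$. By Step 1 and Hölder's inequality, we can move $t_1$ towards $0$, independently of $h$, so that
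$$C_d\|iz_t+\Delta z\|_{\mathcal S^*([t_1,0),a)}\le2^{-8}\Phi(a)\qquad(a\ge r_0+1).$$
Apply Lemma 3 and let $t_2\uparrow0$ with $h$ fixed. The term at $t_2$ vanishes by (2.5). We obtain (3.1) with $B\lesssim1+\|\nabla u(t_1)\|$. Letting $h\to0$ shows that $\partial_1u(t)$ is bounded in $L^2(\Omega_{r_0+2})$.

By rotation, $e\cdot\nabla u(t)$ is bounded in $L^2(\{x\cdot e>r_0+2\})$ for every unit vector $e$. Choose finitely many $e$ such that, for every unit vector $e'$, those with $e\cdot e'>\frac12$ span $\mathbb R^d$. The result follows with $r_1=2(r_0+2)$. ∎

## 4. The variance

**Proposition 5.** *The center $x_0(t)$ converges. Translate its limit to $0$. Then $V(t)=\|xu(t)\|^2$ is finite, $\int x|u|^2=0$, and for some $c_1,c_2>0$,*
$$\lambda_0^2\lesssim V\sim c_1|t|^{2\sigma},\qquad V'\le0,\qquad \int_t^0\lambda_0^{-\nu}\sim c_2|t|^{1-\sigma\nu}. \tag{4.1}$$

*Proof.* For $\phi\in C_c^\infty$, the function $I_\phi=\int\phi|u|^2$ satisfies the virial identity
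$$I_\phi''=4\int\nabla^2\phi(\nabla u,\nabla\bar u)-\int\Delta^2\phi\,|u|^2-\int\Delta\phi\Big(\tfrac4{d+2}|u|^q+\tfrac{2(p-1)}{p+1}|u|^{p+1}\Big).$$
If $\phi=x_j$ on a large ball, then $I_\phi''$ is bounded, by Proposition 4 and Sobolev's inequality. Hence $I_\phi$ converges, and so does $x_0(t)$. We translate the limit to $0$.

If $\phi\ge0$ equals $|x|^2$ on a large ball, the same bounds give
$$I_\phi''=16E_c(u)-8\nu G(u)+O(1)=8\alpha E_c(u)+O(1)\to+\infty.$$
Thus $I_\phi$ is nonnegative, convex near $0$, and tends to $0$. So $I_\phi'\le0$, and therefore $\int^0E_c(u)\,dt<\infty$.

Let $\psi=\min(|x|,M)$. By (2.3), $|\frac d{dt}\|\psi u\||\le\sqrt{8E_c(u)}$. Also $\|\psi u(t)\|\to0$. Integrating from $t$ to $0$ and letting $M\to\infty$ shows that $V$ is finite and tends to $0$. The vector $\int x|u|^2$ is constant because $\Pi(u)=0$, so it vanishes.

The full virial identity and (2.3) give
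$$V''=8\alpha E_c(u)+8\nu E,\qquad (V')^2\le32\,VE_c(u). \tag{4.2}$$
As before, $V'\le0$ near $0$. By (2.4), $V\gtrsim\lambda_0^2$, so $V''\gtrsim V^{-\nu/2}$. Multiplying by $-V'$ and integrating up to $0$ gives $(V')^2\gtrsim V^{\alpha/2}$.

Set $W=V^{1-\alpha/4}=V^{1/(2\sigma)}$. We have just shown that $-W'\gtrsim1$. Hence $W\gtrsim|t|$, and $V^{-\alpha/4}\lesssim|t|^{-\alpha/(4-\alpha)}$ is integrable. By (4.2),
$$W''=(1-\tfrac\alpha4)V^{-\alpha/4}\Big(V''-\frac\alpha4\frac{(V')^2}V\Big)\ge-CV^{-\alpha/4}.$$
So $W'$ converges to a finite negative limit. Therefore $V\sim c_1|t|^{2\sigma}$ and $-V'\sim2\sigma c_1|t|^{2\sigma-1}$. The last assertion follows from $V''\sim8\alpha G(Q)\lambda_0^{-\nu}$ and $2\sigma-1=1-\sigma\nu$. ∎

Call a minimal mass solution *normalized* if it blows up as $t\uparrow0$, has zero momentum, and has $x_0(t)\to0$. The solutions $S_E$ are normalized. It remains to prove that **two normalized solutions with the same energy differ by a constant phase.**

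## 5. The profile

The next lemma is the construction of [LMR, Proposition 1], with an added cutoff. For $\mu>0$, write $n=f+\mu g$.

**Lemma 6.** *Let $K\ge2$ be an integer. There are a real polynomial $\theta(b,\mu)$, divisible by $\mu$, and smooth radial functions $P(y;b,\mu)$, defined for $|b|\le1$ and small $\mu>0$, such that*
$$|P-Q|\le Q/2,\qquad P-Q,\ \ \partial_bP,\ \ \mu\partial_\mu P\ =O_{\mathcal Y}(\mu).$$
*Moreover, with $D=(\theta-b^2)\partial_b-\alpha b\mu\partial_\mu$, we have for $|b|\lesssim\sqrt\mu$*
$$\Psi:=iDP+\Delta P-P+n(P)+\tfrac\theta4|y|^2P=O_{\mathcal Y}(\mu^K),\qquad \|P\|^2=\|Q\|^2+O(\mu^K).$$

*Proof.* We first solve $\Psi=0$ in formal power series
$$P=Q+\sum_{j\ge0,\,k\ge1}b^j\mu^kP_{jk},\qquad \theta=\sum_{j\ge0,\,k\ge1}b^j\mu^k\theta_{jk}.$$
Here $P_{jk}\in\mathcal Y$ is radial, real for even $j$ and imaginary for odd $j$, and $\theta_{jk}=0$ for odd $j$. Expand $n$ at $Q>0$ and put $P_{-1,k}=0$. The coefficient of $b^j\mu^k$ gives
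$$LP_{jk}=\tfrac14\theta_{jk}|y|^2Q-i(j-1+\alpha k)P_{j-1,k}+F_{jk}.$$
The function $F_{jk}\in\mathcal Y$ is radial, has the same reality type as $P_{jk}$, and involves only coefficients with smaller $k$.

We induct on $k$, then on $j$. For even $j$, we invert $L_+$. The solution contains the free term $\frac14\theta_{jk}\rho$. Since $(j+\alpha k)(\rho,Q)\ne0$, we can choose $\theta_{jk}$ so that the right side of equation $(j+1,k)$ is orthogonal to $iQ$. That equation is then solved by inverting $L_-$.

Pairing $\Psi=0$ with $iP$ gives $D\|P\|^2=0$ as a formal series. Suppose that $\|P\|^2-\|Q\|^2$ had a nonzero monomial $b^j\mu^k$, with $k$ and then $j$ minimal. It would produce the term $-(j+\alpha k)b^{j+1}\mu^k$, which nothing cancels. So formally $\|P\|^2=\|Q\|^2$.

Give $b$ weight $1$ and $\mu$ weight $2$; then $D$ raises weights. Keep only the terms of weight less than $2K$, and multiply $P-Q$ by $\chi(\mu^\eta y)$. Here $\chi\in C_c^\infty$ is radial and equals $1$ on the unit ball, and $\eta=\eta(K)>0$ is small enough that $|P-Q|\le Q/2$. For $|y|\le\mu^{-\eta}$, Taylor's formula in $(P-Q)/Q$ gives the bound on $\Psi$. Elsewhere, $\Psi=O_{\mathcal Y}(1)$ and $1\le\mu^K|y|^{K/\eta}$, which gives the same bound. The other estimates follow directly. ∎

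## 6. Modulation in pseudo-conformal variables

Let $u$ be normalized. Put $\tau=-1/t$ and define $v(\tau,X)$ by
$$u(t,x)=\tau^{d/2}e^{-i\tau|x|^2/4}v(\tau,\tau x).$$
Then
$$iv_\tau+\Delta v+f(v)+\tau^{-\alpha}g(v)=0,\qquad \|v\|=\|Q\|,\qquad \Pi(v)=0,\qquad \int X|v|^2=0.$$
By (2.4) and (4.1),
$$\tau\|\nabla v\|=\|\nabla u\|+O(\tau\sqrt V)\sim\|\nabla u\|,\qquad \tau^2E_c(v)=E_c(u)+\tfrac\tau8V'+\tfrac{\tau^2}8V\lesssim\lambda_0^{-\nu}.$$
Lemma 2 thus applies to $v$, with a scale $\sim\tau\lambda_0$ and an $H^1$ remainder of size $O(\lambda_0^{\alpha/2})$.

**Decomposition.** Fix $K$. Given parameters $\ell>0$, $c,\gamma\in\mathbb R$ and $X_0\in\mathbb R^d$, set
$$\lambda=\ell/\tau,\qquad \mu=\lambda^\alpha,\qquad a=\ell^2/\tau,\qquad b=c+a,\qquad R=e^{-ic|y|^2/4}P(y;b,\mu),$$
and write
$$v=\ell^{-d/2}e^{i\gamma}(R+\varepsilon)(y),\qquad y=(X-X_0)/\ell.$$
For any function $h$, let $\tilde h=e^{ic|y|^2/4}h$. We choose the parameters so that
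$$(\tilde\varepsilon,Z)=0\quad\text{for } Z=|y|^2Q,\ i\Lambda Q,\ i\rho,\ yQ. \tag{6.1}$$
To leading order, the variations of $\tilde\varepsilon$ in the rescaled parameters are
$$\Lambda Q,\qquad \tfrac i4|y|^2Q,\qquad -iQ,\qquad \nabla Q. \tag{6.2}$$
Their matrix of pairings with the functions in (6.1) is triangular and invertible. The implicit function theorem gives locally unique, hence $C^1$, parameters with
$$\lambda\sim\lambda_0,\qquad |c|\lesssim\sqrt\mu,\qquad \delta:=\|\varepsilon\|_{H^1}\lesssim\sqrt\mu. \tag{6.3}$$
Also $a=\sqrt\mu\,\lambda^{1/\sigma}/|t|\lesssim\sqrt\mu$ by (4.1), so $|b|\lesssim\sqrt\mu$.

**The equation for $\varepsilon$.** Define $s$ by $ds=d\tau/\ell^2=dt/\lambda^2$, and put
$$m_1=\frac{\ell_s}\ell+c,\qquad m_2=c_s+c^2-\theta,\qquad m_3=\gamma_s-1,\qquad m_4=\frac{(X_0)_s}\ell.$$
Since $\tau_s/\tau=a$,
$$\lambda_s/\lambda=m_1-b,\qquad b_s+b^2-\theta=m_2+2am_1. \tag{6.4}$$
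Hence $P_s=DP+O_{\mathcal Y}(\mu|m|)$. A direct computation gives
$$e^{ic|y|^2/4}(\partial_s-i\Delta+c\Lambda)h=\big(\partial_s-i\Delta-\tfrac i4(\theta+m_2)|y|^2\big)\tilde h. \tag{6.5}$$

Let $n'$ be the real differential of $n$, and put
$$n_1=n(R+\varepsilon)-n(R),\qquad n_2=n_1-n'(R)\varepsilon,\qquad \mathcal T=(m_1-c)\Lambda-im_3+m_4\cdot\nabla.$$
The equation for $v$ becomes
$$\varepsilon_s=-iH'+\mathcal T\varepsilon+F,\qquad H':=-\Delta\varepsilon+\varepsilon-n_1. \tag{6.6}$$
By (6.5) and Lemma 6, the source term is
$$\begin{aligned}F&:=-R_s+i(\Delta R-R+n(R))+\mathcal TR\\&\;=m_1\Lambda R+\tfrac i4m_2|y|^2R-im_3R+m_4\cdot\nabla R+O_{\mathcal Y}(\mu|m|+\mu^K).\end{aligned} \tag{6.7}$$

Let $\kappa=\min(1,p-1)$. Recall that $|R|\approx Q$. The contribution to $n_2$ of a power $|z|^{k-1}z$ is $O(Q^{k-2}|\varepsilon|^2+1_{k>2}|\varepsilon|^k)$; to see this, distinguish $|\varepsilon|\le|R|/2$ from $|\varepsilon|>|R|/2$. Thus $Q|n_2|\lesssim Q^\kappa(|\varepsilon|^2+|\varepsilon|^q)$, and
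$$\int|n_2||Z|\lesssim\delta^2\qquad\text{if } |Z|\lesssim\langle y\rangle^CQ. \tag{6.8}$$

**Modulation equations.** For fixed $Z\in\mathcal Y$, equations (6.5), (6.6) and (6.8) give
$$\frac d{ds}(\tilde\varepsilon,Z)=(\tilde\varepsilon,L(iZ))+(\tilde F,Z)+O\big((\mu+|m|)\delta+\delta^2\big). \tag{6.9}$$
For the functions $Z$ in (6.1), the functions $L(iZ)$ are $-4i\Lambda Q$, $2Q$, $-|y|^2Q$ and $-2i\nabla Q$.

The identities $\|v\|=\|Q\|$ and $\Pi(v)=0$ give
$$(\tilde\varepsilon,P)=O(\delta^2+\mu^K),\qquad (\tilde\varepsilon,\,i\nabla P+\tfrac c2yP)=O(\delta^2).$$
With (6.1), this yields
$$|(\tilde\varepsilon,Q)|+|(\tilde\varepsilon,i\nabla Q)|\lesssim\mu\delta+\delta^2+\mu^K. \tag{6.10}$$
Now differentiate (6.1) and invert the same matrix as before. We obtain
$$|m|\lesssim\mu\delta+\delta^2+\mu^K\lesssim\sqrt\mu\,\delta+\mu^K\lesssim\mu. \tag{6.11}$$

**Lemma 7.** *We have $\lambda\approx|t|^\sigma$, $s\approx\tau^{2\sigma-1}$, $\mu\approx s^{-2}$, and*
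$$sc\to-\omega,\quad\text{where }\ \omega=\frac{1-\sigma}{2\sigma-1}>0,\qquad sb\to\frac\sigma{2\sigma-1}>0.$$

*Proof.* By (6.4), $\lambda\lambda_t=O(\lambda^{\alpha/2})$. So $h=\lambda^{1/\sigma}$ is Lipschitz in $t$, with $h(0)=0$. By (4.1), $\int_t^0h^{-\sigma\nu}\sim c_2|t|^{1-\sigma\nu}$.

Let $h_\infty$ be a locally uniform limit of $h(rt)/r$ along a sequence $r\downarrow0$. By Fatou's lemma, $h_\infty>0$ almost everywhere. On intervals where $h_\infty>0$ we can pass to the limit in the integrals. This gives $h_\infty=c_3|t|$ there, with $c_3^{-\sigma\nu}=(1-\sigma\nu)c_2$. By continuity the identity holds everywhere. The Arzelà–Ascoli theorem now gives $\lambda\sim(c_3|t|)^\sigma$.

Integrating $ds=dt/\lambda^2$ gives the claims on $s$ and $\mu$. It also gives $sa\to1/(2\sigma-1)$ and $\ell\sim Cs^\omega$. Since $\ell_s/\ell=-c+O(s^{-2})$, we have $\int_s^{rs}c\to-\omega\log r$ for every $r>1$. Since $c_s=O(s^{-2})$, this integral equals $(r-1)sc(s)+O((r-1)^2)$. Letting $r\downarrow1$ proves $sc\to-\omega$. Finally, $b=c+a$. ∎

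## 7. The remainder is small to high order

**Proposition 8.** $\ \delta^2\lesssim s^{1-2K}$.

*Proof.* Put $\mathcal F(z)=|z|^q/q+\mu|z|^{p+1}/(p+1)$ and
$$\mathcal N=\mathcal F(R+\varepsilon)-\mathcal F(R)-n(R)\cdot\varepsilon.$$
Then
$$|\mathcal N|+|n_1||\varepsilon|\lesssim(Q^\kappa+\mu)|\varepsilon|^2+|\varepsilon|^q. \tag{7.1}$$
For a large constant $A$, let $\phi_A=A^2(1+|y|^2/A^2)^{1/2}$. Following [RS], define
$$H=\tfrac12\delta^2-\int\mathcal N,\qquad J=\tfrac12\operatorname{Im}\int\bar\varepsilon\,\nabla\phi_A\cdot\nabla\varepsilon,\qquad \mathcal H=H+cJ.$$
The differential of $H$ in $\varepsilon$ is the function $H'$ of (6.6).

The differentiation formulas below hold at the available regularity. Indeed, after substituting $\varepsilon=(R+\varepsilon)-R$, the functionals depend on $v$ only through its mass, its energy, a weighted momentum, and pairings with smooth decaying functions. The usual identities [Ca] apply to each of these. In particular, (4.2) gives $\frac d{d\tau}(E_c(v)-\tau^{-\alpha}G(v))=\alpha\tau^{-\alpha-1}G(v)$.

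Let $\mathcal A_\phi=\nabla\phi\cdot\nabla+\frac12\Delta\phi$. Since $\nabla\mathcal N=n_1\cdot\nabla\varepsilon+n_2\cdot\nabla R$, integration by parts identifies $(H',\mathcal A_\phi\varepsilon)$ with
$$B_\phi:=\int\nabla^2\phi(\nabla\varepsilon,\nabla\bar\varepsilon)-\frac14\int\Delta^2\phi\,|\varepsilon|^2+\int\Delta\phi\,\big(\mathcal N-\tfrac12n_1\cdot\varepsilon\big)+(n_2,\nabla\phi\cdot\nabla R).$$
By (6.8) and (7.1), $B_\phi=O(\delta^2)$ for $\phi=|y|^2/2$ and for $\phi=y_j$.

*Derivative of $H$.* We have $R_s=O_{\mathcal Y}(\mu)$ and $\mu_s=O(\mu)$. By (6.8), the explicit dependence on $s$ contributes $O(\mu\delta^2)$. The term $-iH'$ in (6.6) contributes nothing. By (6.11),
$$(H',\mathcal T\varepsilon)=-cB_{|y|^2/2}+O(\mu\delta^2).$$

For $Z=O_{\mathcal Y}(1)$ we have $(H',Z)=(\varepsilon,LZ)+O(\sqrt\mu\,\delta)$. Up to $O_{\mathcal Y}(\sqrt\mu|m|+\mu^K)$, the source $F$ is a combination of the functions (6.2) with coefficients $m$. The operator $L$ maps these functions to $-2Q$, $-i\Lambda Q$, $0$ and $0$. Hence (6.1), (6.10) and (6.11) give
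$$|(H',F)|\lesssim|m|\sqrt\mu\,\delta+\mu^K\lesssim\mu\delta^2+\mu^K.$$

*Derivative of $J$.* We have $J_s=(\mathcal A_{\phi_A}\varepsilon,i\varepsilon_s)$. The term $-iH'$ contributes $B_{\phi_A}$. Phase rotations leave $J$ unchanged. Infinitesimal dilations and translations replace $\nabla\phi_A$ in $J$ by the bounded fields $\nabla\phi_A-(\nabla^2\phi_A)y$ and $-\partial_j\nabla\phi_A$. So $\mathcal T\varepsilon$ contributes $O_A(\sqrt\mu\,\delta^2)$. The source $F$ contributes $O_A((|m|+\mu^K)\delta)$. Thus
$$J_s=B_{\phi_A}+O_A(\sqrt\mu\,\delta^2+\mu^K).$$

*Conclusion.* Let $\psi=|y|^2/2-\phi_A$. Since $c_s=O(\mu)$, we have shown that
$$\mathcal H_s=-cB_\psi+O_A(s^{-2}\delta^2+s^{-2K}).$$
The function $\psi$ is convex, and
$$|\nabla\psi|\lesssim A^{-2}|y|^3,\qquad |\Delta\psi|\lesssim\min(1,A^{-2}|y|^2),\qquad |\Delta^2\psi|\lesssim A^{-2}.$$
By (6.8) and (7.1), $B_\psi\ge-(CA^{-2}+o(1))\delta^2$, with $C$ independent of $A$. Lemma 7 gives the favorable sign $-c\sim\omega/s>0$. Therefore
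$$s\mathcal H_s\ge-(CA^{-2}+o(1))\delta^2-C_As^{1-2K}.$$

On the other hand, $\mathcal H=\frac12(L\varepsilon,\varepsilon)+o(\delta^2)$. By (2.2), (6.1) and (6.10),
$$\mathcal H\ge\tfrac{c_0}4\delta^2-Cs^{-2K}.$$
Fixing $A$ large, we get $(s\mathcal H)_s\ge-Cs^{1-2K}$. By (6.3), $s\mathcal H=O(s^{-1})\to0$. Integrating from $s$ to $\infty$ gives $\mathcal H\lesssim s^{1-2K}$, and the result follows. ∎

## 8. Solutions of equal energy agree to infinite order

**Proposition 9.** *Let $u_1,u_2$ be normalized solutions with the same energy $E$. There is $\gamma_*\in\mathbb R$ such that $\|u_1(t)-e^{i\gamma_*}u_2(t)\|=O(|t|^N)$ for every $N$.*

*Proof.* Call a quantity *negligible* if it is $O(|t|^{N_K})$, where $N_K\to\infty$ as $K\to\infty$. By Proposition 8 and (6.11), $\delta$ and $m$ are negligible.

*Step 1: return to $u$.* Consider one of the two solutions. We have $\|Xv\|=\tau\sqrt V\lesssim\ell$, so $|X_0|\lesssim\ell$. Since $\ell/\tau\approx\tau^{-\sigma}$ and $R$ decays exponentially, $\|v\|_{H^1(|X|>\tau)}$ is negligible.

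For $\psi=\min((|X|-\tau)_+,M)$, local conservation of mass gives
$$\Big|\frac d{d\tau}\|\psi v\|\Big|\le3\|v\|_{H^1(|X|>\tau)}.$$
Also $\|\psi v\|\to0$ as $\tau\to\infty$. Integrating from infinity and letting $M\to\infty$ shows that $\|(|X|-\tau)_+v\|$ is negligible. Hence $\|y\varepsilon\|$ is negligible.

Since $\int X|v|^2=0$ and $R$ is radial, $X_0$ is negligible too. Undoing the pseudo-conformal transformation, we find that $u-U$ is negligible in $H^1$, where
$$U=\lambda^{-d/2}e^{i\gamma}P_b(x/\lambda),\qquad P_b=e^{-ib|y|^2/4}P(y;b,\lambda^\alpha).$$
In particular, $E(U)-E$ is negligible. By scaling,
$$\lambda^2E(U)=\mathcal E(b,\lambda):=E_c(P_b)-\mu G(P_b).$$
Lemma 6 and the identity $E_c(e^{-ib|y|^2/4}Q)=\frac{b^2}8\|yQ\|^2$ give
$$\partial_b\mathcal E=\tfrac14\|yQ\|^2b+O(\mu). \tag{8.1}$$

*Step 2: compare the parameters.* By Lemma 7, $b\approx\sqrt\mu$ is positive. By (6.4) we can use $\lambda$ as the independent variable, and
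$$\frac{dt}{d\lambda}=-\frac\lambda{b-m_1},\qquad \frac{d\gamma}{d\lambda}=-\frac{1+m_3}{\lambda(b-m_1)},\qquad t|_{\lambda=0}=0. \tag{8.2}$$
Let $b_j(\lambda)$, $t_j(\lambda)$, $\gamma_j(\lambda)$ correspond to $u_j$. Both values $\mathcal E(b_j(\lambda),\lambda)$ equal $E\lambda^2$ up to negligible errors. By (8.1), $b_1-b_2$ is negligible.

Integrating (8.2) shows that $t_1-t_2$ is negligible, and that $\gamma_1-\gamma_2-\gamma_*$ is negligible for some constant $\gamma_*$. Since $\|\partial_tU_2\|\lesssim\lambda^{-2}$, we may also compare at equal times. Thus $\|u_1(t)-e^{i\gamma_*}u_2(t)\|$ is negligible.

For all large $K$ this norm tends to zero, so $e^{i\gamma_*}$ does not depend on $K$. Since $K$ is arbitrary, the proposition follows. ∎

## 9. End of the proof

Multiply $u_2$ by $e^{i\gamma_*}$, and let $v_1,v_2$ be the transformed solutions. Proposition 9 says that
$$\|v_2(\tau)-v_1(\tau)\|=O(\tau^{-N})\quad\text{for every }N. \tag{9.1}$$

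We use the parameters of $v_1$, and put
$$v_{\rm app}=\ell^{-d/2}e^{i\gamma}R(y),\qquad \mathsf e=|v_1-v_{\rm app}|+|v_2-v_{\rm app}|.$$
Both $v_j$ are bounded in $H^1$, so by Gagliardo–Nirenberg (9.1) also holds in $L^q$. By Proposition 8, (6.7) and (6.11), we can now fix $K$ so large that
$$F=O_{\mathcal Y}(s^{-10}),\qquad \|\mathsf e(\tau)\|_{L^q}\lesssim\tau^{-6/\kappa}. \tag{9.2}$$

Let $\mathcal W=(f+\tau^{-\alpha}g)'(v_{\rm app})$. This is a symmetric real-linear multiplication operator. It is uniformly bounded together with all its spatial derivatives, because $\ell\ge1$ and $|R|\approx Q$. Let $\mathcal U(\tau,\tau')$ be the propagator, from time $\tau'$ to time $\tau$, of
$$z_\tau=i\Delta z+i\mathcal Wz. \tag{9.3}$$

**Lemma 10.** *There is $C_0$ such that $\|\mathcal U(\tau,\tau')\|_{L^2\to L^2}\lesssim\tau^4(\tau'/\tau)^{C_0}$ for $\tau'\ge\tau\gg1$.*

*Proof.* We first prove an $H^1$ bound in both time directions. By density we may take Schwartz data. Writing $z=\ell^{-d/2}e^{i\gamma}\eta(s,y)$ turns (9.3) into
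$$\eta_s=-i\mathcal L\eta+\mathcal T\eta,\qquad \mathcal L=-\Delta+1-n'(R).$$
Gauge invariance gives $n'(R)(iR)=in(R)$. With the definition of $F$ in (6.7), this implies
$$(iR)_s=-i\mathcal L(iR)+\mathcal T(iR)-iF,\qquad \mathcal L(iR)=O_{\mathcal Y}(s^{-1}),\qquad \frac d{ds}(\eta,R)=-(\eta,F). \tag{9.4}$$

Write $\eta=\zeta+h\,iR$, with $h(s)\in\mathbb R$ chosen so that $(\tilde\zeta,i\rho)=0$. Then
$$\zeta_s=-i\mathcal L\zeta+\mathcal T\zeta-h_s\,iR+ihF.$$
As in (6.9), for fixed $Z\in\mathcal Y$,
$$\frac d{ds}(\tilde\zeta,Z)=(\tilde\zeta,L(iZ))-h_s(iP,Z)+O(s^{-2}\|\zeta\|+s^{-10}|h|). \tag{9.5}$$
Define
$$\beta=\Big(\frac hs,\ (\tilde\zeta,|y|^2Q),\ s(\tilde\zeta,i\Lambda Q),\ s^2(\zeta,R),\ (\tilde\zeta,yQ),\ s(\tilde\zeta,i\nabla Q)\Big),\qquad \Xi=\|\zeta\|_{H^1}+|\beta|.$$

Taking $Z=i\rho$ in (9.5) gives $|h_s|\lesssim\Xi$. For $Z=|y|^2Q$, $i\Lambda Q$, $yQ$ and $i\nabla Q$, we have $(iP,Z)=O(s^{-2})$. The corresponding functions $L(iZ)$ are $-4i\Lambda Q$, $2Q$, $-2i\nabla Q$ and $0$. Moreover,
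$$(\tilde\zeta,Q)=(\zeta,R)+O(s^{-2}\|\zeta\|)=O(s^{-2}\Xi).$$
By (9.4), the derivative of $(\zeta,R)=(\eta,R)$ is $O(s^{-9}\Xi)$. Together these bounds give $|\beta_s|\lesssim\Xi/s$.

Next,
$$\frac d{ds}(\mathcal L\zeta,\zeta)=(\mathcal L_s\zeta,\zeta)+([\mathcal L,\mathcal T]\zeta,\zeta)-2h_s(\zeta,\mathcal L(iR))+2h(\zeta,\mathcal L(iF)).$$
Both $\mathcal L_s$ and $[\mathcal L,\mathcal T]$ have norm $O(1/s)$ from $H^1$ to $H^{-1}$. So the right side is $O(\Xi^2/s)$.

By (2.2), for a large constant $C_1$ we have
$$\mathcal M:=(\mathcal L\zeta,\zeta)+C_1|\beta|^2\approx\Xi^2,\qquad\text{and hence}\qquad |\mathcal M_s|\lesssim\mathcal M/s.$$
Furthermore,
$$s^{-1}\|z\|_{H^1}\lesssim\Xi\lesssim s^2\ell\,\|z\|_{H^1},\qquad s\approx\tau^{2\sigma-1},\qquad \ell\lesssim\tau.$$
By Gronwall's inequality, both $\mathcal U(\tau,\tau')$ and $\mathcal U(\tau',\tau)$ have norm $O(\tau^4(\tau'/\tau)^{C_0})$ on $H^1$, for some $C_0$.

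Finally, (9.3) preserves the symplectic form $(iz,z')$. So the norm of $\mathcal U(\tau,\tau')$ on $H^{-1}$ equals the norm of $\mathcal U(\tau',\tau)$ on $H^1$. Complexifying and interpolating between $H^{-1}$ and $H^1$ proves the lemma. ∎

Now let $z=v_2-v_1$. It solves (9.3) with an added source $\mathcal R$. Since $v_{\rm app}$ is bounded, the Hölder continuity of $f'$ and $g'$ gives
$$|\mathcal R|\lesssim(\mathsf e^\kappa+\mathsf e^{4/d})|z|.$$
For a large integer $j$, let $\mathcal S_j$ and $\mathcal S_j^*$ be the spaces of §3 on $[j,j+1]\times\mathbb R^d$. Since $\kappa\le4/d$, we have $\mathsf e^\kappa\le r^\kappa+r^{\kappa-4/d}\mathsf e^{4/d}$ for every $r>0$. Take $r=j^{-6/\kappa}$. Hölder's inequality and (9.2) give
$$\|\mathcal R\|_{\mathcal S_j^*}\lesssim j^{-6}\|z\|_{\mathcal S_j}.$$

Because $\mathcal W$ is bounded, the Strichartz estimates hold for (9.3) uniformly on unit intervals. For large $j$ they yield $\|z\|_{\mathcal S_j}\lesssim\|z(j+1)\|$, and then
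$$\|z(j)-\mathcal U(j,j+1)z(j+1)\|\lesssim j^{-6}\|z(j+1)\|.$$

By (9.1) and Lemma 10, $\mathcal U(k,j)z(j)\to0$ as $j\to\infty$. Hence
$$z(k)=\sum_{j\ge k}\mathcal U(k,j)\big[z(j)-\mathcal U(j,j+1)z(j+1)\big].$$
Let $Y_k=\sup_{j\ge k}j^{C_0}\|z(j)\|$, which is finite by (9.1). Lemma 10 gives
$$k^{C_0}\|z(k)\|\lesssim k^4\sum_{j\ge k}j^{-6}\,Y_k\lesssim k^{-1}Y_k.$$
Since $Y_k$ is nonincreasing, $Y_k\le Ck^{-1}Y_k$. Thus $Y_k=0$ for large $k$, and $u_1=u_2$ by uniqueness for the Cauchy problem.

We have shown that every normalized solution of energy $E$ is a phase multiple of $S_E$. Undoing the translations and the Galilean transformation gives (1.2). This proves Theorem 1. ∎
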